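\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defini}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Cz}{\mathcal C_0}
\newcommand{\Dz}{\mathcal D_0}
\newcommand{\PT}{\mathcal P_T}
\newcommand{\step}[2]{\smallskip\noindent\underline{\emph{Step #1}}\emph{: #2.}}

\title{Short proofs of the regular flow theorem and of the\\ Dynamic Programming Principle for jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
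Bondi and Priola showed that a Lipschitz SDE driven by a Brownian motion and a Poisson random measure, with a merely continuous large--jumps coefficient, generates a flow which is c\`adl\`ag in the initial and final times and continuous in space. From this they derived a Dynamic Programming Principle (DPP) in strong form. We give short proofs of both theorems. The flow is obtained as a uniform limit of step functions of the initial time, built by restarting the equation at level--crossing times. The DPP is obtained as a limit of Bellman recursions with finitely many dates and actions. No c\`adl\`ag criterion and no measurable selection theorem is used. The same arguments give a regular flow for every predictable control, and show that the DPP requires no continuity in the control variable.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In this paper we give new proofs of the main results of Bondi and Priola \cite{BP}. Let $W$ be a Brownian motion and $p$ a stationary Poisson point process on a space $U=U_0\cup U_1$, where the set $U_1$ of large jumps has finite intensity. For a predictable control $a\in\PT$, consider
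\begin{multline}\label{csde}
X_t=x+\int_s^t b(r,X_r,a_r)\,dr+\int_s^t\alpha(r,X_r,a_r)\,dW_r\\
+\int_s^t\!\int_{U_0}g(X_{r-},r,z,a_r)\,\widetilde N_p(dr,dz)
+\int_s^t\!\int_{U_1}f(X_{r-},r,z,a_r)\,N_p(dr,dz).
\end{multline}
The coefficients $b,\alpha,g$ are Lipschitz in $x$, while $f$ is only continuous in $x$ and may grow arbitrarily fast. Writing $X^{s,x,a}$ for the solution, the gain and the value function are
\begin{equation}\label{value}
J(s,x,a)=\E\Big[\int_s^T h(r,X^{s,x,a}_r,a_r)\,dr+j(X^{s,x,a}_T)\Big],
\qquad v(s,x)=\sup_{a\in\PT}J(s,x,a).
\end{equation}
The DPP of \cite{BP} consists of the two inequalities
\begin{align}
v(s,x)&\le\sup_{a\in\PT}\inf_{\theta}\,\E\Big[\int_s^\theta h(r,X^{s,x,a}_r,a_r)\,dr+v(\theta,X^{s,x,a}_\theta)\Big],\label{first}\\
v(s,x)&\ge\sup_{a\in\PT}\sup_{\theta}\,\E\Big[\int_s^\theta h(r,X^{s,x,a}_r,a_r)\,dr+v(\theta,X^{s,x,a}_\theta)\Big],\label{second}
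\end{align}
where $\theta$ ranges over the stopping times with values in $(s,T)$. Its proof rests on the other main result of \cite{BP}: without control, \eqref{csde} generates a \emph{regular stochastic flow} (Definition \ref{def}).

We prove both results, as Theorems \ref{flow} and \ref{dpp}, under assumptions which include those of \cite{BP}. From the theory of SDEs we only use the three textbook facts listed in Section \ref{prelim}.

\paragraph{Method and earlier work for the regular flow}
Continuity in the initial point is classical \cite{K04,K19}; the difficulty lies in the initial time. Kager and Scheutzow \cite{KS} handle it for autonomous equations driven by a finite--dimensional semimartingale, and Priola \cite{P18} for additive L\'evy noise. The proof in \cite{BP} verifies a three--point c\`adl\`ag criterion of Bezandry and Fernique, which is first extended to non--separable spaces. The verification uses a Garsia--Rodemich--Rumsey type lemma and the independence of the increments of the flow.

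We construct the c\`adl\`ag version directly. Take $f\equiv0$, start the equation at a stopping time $\sigma$, and let $A(\sigma,\tau)$ be the largest displacement, up to time $\tau$, of the points of a fixed ball. The Kolmogorov--Chentsov test in the variable $x$ alone gives
\[
\E\big[A(\sigma,\tau)^q\big]\le C\,\E[\tau-\sigma].
\]
Now restart the equation whenever the displacement exceeds $\epsilon$. The right--hand sides telescope, so the expected number of restarts is $O(\epsilon^{-q})$. Moving the initial time between two consecutive restarts changes the solution by at most $\epsilon+L\epsilon^{1/2}$, where $L$ is a H\"older constant with moments of all orders. The maximum of $O(\epsilon^{-q})$ such constants is $O(\epsilon^{-1/4})$ in mean. Hence the resulting step functions of the initial time converge uniformly, and their limit is c\`adl\`ag.

Comparing two initial times through the flow property and a H\"older constant is an idea of \cite{P18,BP}. The level--crossing partitions are modelled on the pathwise stochastic integration of Bichteler \cite{B81} and Karandikar \cite{Ka}. Our contribution is to combine the two by the counting argument above. Since it uses no Markov property, the coefficients may be random. In particular, every $a\in\PT$ generates a regular flow, a point left open in \cite[Subsection 5.2]{BP}. Small jumps are treated in Section \ref{small}. Large jumps are added in Section \ref{large} by interlacing on top of the small--jumps flow, as in \cite{BP}.

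\paragraph{Method and earlier work for the DPP}
In \cite{BP}, \eqref{first} is proved by writing controls as functionals of the noise and conditioning, and \eqref{second} by a measurable selection in spaces of random variables. We return to Krylov's approximation by piecewise constant policies \cite[Chapter 3]{Kr}, used with jumps by Ishikawa \cite{Is}. Our approximating controls switch, at dyadic times, among finitely many \emph{deterministic} controls, which play the role of a Castaing representation of the coefficients (Section \ref{secdpp}). The corresponding values $v_n$ are given by a finite backward recursion, and selecting a maximizer means taking the first index at which a finite maximum is attained. Both inequalities then follow from one identity and from the pointwise convergence $v_n\to v$ (Section \ref{secproof}).

\begin{rem}
Several other DPPs are available. Bouchard and Touzi \cite{BT} avoid measurable selection by weakening the statement, while El Karoui and Tan \cite{ET} develop the selection method in great generality. Goldys and Wu \cite{GW} truncate the large jumps, assuming a compact control set and coefficients which are continuous and Lipschitz in $x$, the large--jumps one included. Li, Wang and Xi \cite{LWX} draw on \cite{GW,BP} to treat Hawkes noise, and also study grid value functions. Song and Wang \cite{SW} consider progressive controls, with Lipschitz data and a deterministic intermediate time. For the two theorems proved here, we know of no earlier proof other than that of \cite{BP}.
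\end{rem}

\section{Preliminaries and statement of the flow theorem}\label{prelim}

Let $T>0$ and let $(\Omega,\F,\mathbb F=(\F_t)_{t\le T},\P)$ satisfy the usual hypotheses. It carries an $m$--dimensional $\mathbb F$--Brownian motion $W$ and a stationary $\mathbb F$--Poisson point process $p$ on a measurable space $(U,\mathcal U)$, with $\sigma$--finite characteristic measure $\nu$ (see \cite{IW}). The counting measure of $p$ is $N_p$, and $\widetilde N_p=N_p-dr\,\nu(dz)$. We fix $U_0\in\mathcal U$ such that $U_1=U\setminus U_0$ has finite measure. All stopping times take values in $[0,T]$.

\begin{hyp}\label{H1}
The coefficients $b(t,x),\,g(x,t,z),\,f(x,t,z)\in\R^d$ and $\alpha(t,x)\in\R^{d\times m}$ may depend on $\omega$. They are jointly measurable when $[0,T]\times\Omega$ carries the predictable $\sigma$--algebra, and $f$ is continuous in $x$. For each $q\ge2$ there is a deterministic $K_q$ such that, for all $t,\omega,x,x'$,
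\begin{gather}
|b(t,x)|^q+|\alpha(t,x)|^q+\int_{U_0}|g(x,t,z)|^q\,\nu(dz)\le K_q(1+|x|^q),\label{growth}\\
|b(t,x)-b(t,x')|^q+|\alpha(t,x)-\alpha(t,x')|^q+\int_{U_0}|g(x,t,z)-g(x',t,z)|^q\,\nu(dz)\le K_q|x-x'|^q.\label{lip}
\end{gather}
\end{hyp}

Let $\sigma$ be a stopping time and $\xi$ an $\F_\sigma$--measurable random vector. A \emph{solution from $(\sigma,\xi)$} is a c\`adl\`ag process $X$ such that $X-\xi$ is adapted and
\begin{multline}\label{sde}
X_t=\xi+\int_\sigma^t b(r,X_r)\,dr+\int_\sigma^t\alpha(r,X_r)\,dW_r\\
+\int_\sigma^t\!\int_{U_0}g(X_{r-},r,z)\,\widetilde N_p(dr,dz)
+\int_\sigma^t\!\int_{U_1}f(X_{r-},r,z)\,N_p(dr,dz),\qquad t\in[0,T].
\end{multline}
Here $\int_\sigma^t$ stands for $\int_0^t1_{\{r>\sigma\}}$, so that $X_t=\xi$ for $t\le\sigma$.

Let $\Dz$ be the Banach space of c\`adl\`ag paths $[0,T]\to\R^d$ with the supremum norm $\|\cdot\|$, and let $B_R=\{|x|\le R\}$. We give $\Cz=C(\R^d;\Dz)$ the topology of locally uniform convergence, and put
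\[
\|F\|_R=\sup_{x\in B_R}\|F(x)\|,\qquad [F]_R=\sup_{x\ne x'\in B_R}\frac{\|F(x)-F(x')\|}{|x-x'|^{1/2}},\qquad F\in\Cz.
\]
For a field $X^{s,x}_t$, we write $X^s$ for the map $x\mapsto X^{s,x}_\cdot$.

\begin{defini}[\cite{BP}]\label{def}
A jointly measurable field $X^{s,x}_t(\omega)$, with $s,t\in[0,T]$ and $x\in\R^d$, is a \emph{regular stochastic flow} for \eqref{sde} if there is an a.s.\ event $\Omega'$ such that:
\begin{enumerate}
\item each $X^{s,x}$ is a solution from $(s,x)$, and the two stochastic integrals have versions, regular in the sense of Point 2, with which \eqref{sde} holds on $\Omega'$ for all $s,x,t$;
\item on $\Omega'$, $s\mapsto X^s$ is a c\`adl\`ag map from $[0,T]$ to $\Cz$;
\item on $\Omega'$, $X^{s,x}_t=X_t^{u,X^{s,x}_u}$ for all $x$ and all $s\le u\le t$;
\item $\|X^r-X^s\|_R\to0$ in probability as $r\to s$, for all $s$ and $R$.
\end{enumerate}
\end{defini}

Point 2 gathers the three regularity requirements of \cite[Definition 1]{BP}. It implies that
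\begin{equation}\label{joint}
X^{s_n,x_n}_{t_n}\to X^{s,x}_t\qquad\text{whenever } s_n\downarrow s,\ t_n\downarrow t,\ x_n\to x.
\end{equation}
By rounding $(s,x,t)$ to grids, joint measurability therefore follows once each $X^{s,x}_t$ is a random variable. Moreover, given Point 2, Point 4 says that $X^{s-}=X^s$ a.s., for each fixed $s>0$.

\begin{theorem}\label{flow}
Under Hypothesis \ref{H1}, there is a regular stochastic flow $X$ for \eqref{sde}. For every stopping time $\sigma$ and every $\F_\sigma$--measurable $\xi$, the process $\omega\mapsto X^{\sigma(\omega),\xi(\omega)}(\omega)$ is the solution from $(\sigma,\xi)$.
\end{theorem}

For deterministic coefficients, the first assertion is \cite[Theorem 1]{BP}. It also contains \cite[Theorem 2]{BP}, where $\Cz$ carries the $\sigma$--algebra generated by the evaluations $F\mapsto F(x)_t$: Points 2 and 4 state that $(X^s)_s$ is a stochastically continuous, c\`adl\`ag process in that space.

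We rely on the following classical facts.

\medskip\noindent\textbf{(F1) Moment inequality} (Burkholder--Davis--Gundy and \cite[Theorem 2.11]{K04}). For $q\ge2$, $u\le T$ and predictable integrands,
\begin{multline*}
\E\sup_{t\le u}\Big|\int_0^t\beta_r\,dr+\int_0^t\gamma_r\,dW_r+\int_0^t\!\int_{U_0}\eta_r(z)\,\widetilde N_p(dr,dz)\Big|^q\\
\le C\,\E\int_0^u\big(|\beta_r|^q+|\gamma_r|^q+\|\eta_r\|_{L^2(\nu)}^q+\|\eta_r\|_{L^q(\nu)}^q\big)\,dr,
\end{multline*}
with $C=C(q,d,m,T)$. By stopping, the integrals tend to $0$ uniformly in probability whenever $\int_0^T(|\beta_r|^2+|\gamma_r|^2+\|\eta_r\|^2_{L^2(\nu)})\,dr\to0$ in probability.

\medskip\noindent\textbf{(F2) Existence and uniqueness} (Picard iteration and interlacing; see \cite[Section IV.9]{IW} and \cite[Section 3]{K04}). There is a pathwise unique solution $X$ from each $(\sigma,\xi)$. If $f\equiv0$, then $\E[1_{\{|\xi|\le R\}}\|X\|^q]<\infty$ for all $q,R$. Uniqueness is local: if, on an event of $\F_\tau$, two solutions have started by the stopping time $\tau$ and agree at $\tau$, then on that event they continue to agree as long as their coefficients coincide. If the coefficients are deterministic, the solution from $(s,x)$ is a function of the increments of $W$ and $N_p$ after $s$, hence is independent of $\F_s$.

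\medskip\noindent\textbf{(F3) Kolmogorov--Chentsov test} (\cite[Theorem I.2.1]{RY}, \cite[Lemma A.2.37]{B02}). Let $q>2d$, and let $F(x)$, $x\in\R^d$, be c\`adl\`ag processes with $\E\|F(x)-F(x')\|^q\le K|x-x'|^q$. Then $F$ has a version with values in $\Cz$, and any such version satisfies $\E[F]_R^q\le C(d,q,R)\,K$.

\smallskip
The usual proof gives this form of the constant and does not need separability. Indeed, if $m_n$ is the largest increment of $F$ between neighbours in $2^{-n}\mathbb Z^d\cap[-R,R]^d$, $R\in\mathbb N$, then $(\E m_n^q)^{1/q}\le CK^{1/q}2^{-n(1-d/q)}$, and the H\"older seminorm over the dyadic points is at most $C\sum_n2^{n/2}m_n$.

\section{Construction of the regular flow for SDEs with small jumps}\label{small}

In this section $f\equiv0$, and $Y^{\sigma,x}$ is the solution from $(\sigma,x)$. We fix an integer $R\ge1$. Constants $C$ may depend on $R$, on the exponent $q$ and on the data, but never on the stopping times.

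\subsection{Continuity in $x$ and restarting at a stopping time}

\begin{lemma}\label{moments}
For every stopping time $\sigma$, the field $x\mapsto Y^{\sigma,x}$ has a version $Y^\sigma$ with values in $\Cz$. Put $D^{\sigma,x}=Y^{\sigma,x}-x$ and
\[
A(\sigma,t)=\sup_{x\in B_R}\sup_{r\le t}|D^{\sigma,x}_r|,\qquad L(\sigma)=[D^\sigma]_{R+1}.
\]
Then, for every $q>2d$ and every stopping time $\tau\ge\sigma$,
\begin{equation}\label{AL}
\E\big[A(\sigma,\tau)^q\big]\le C\,\E[\tau-\sigma],\qquad \E\big[L(\sigma)^q\big]\le C\,\P(\sigma<T).
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi(u)=\E\sup_{t\le u\wedge\tau}|D^{\sigma,x}_t-D^{\sigma,x'}_t|^q$ is bounded by (F2). By (F1) and \eqref{lip},
\[
\phi(u)\le C\,\E\int_0^u1_{\{\sigma<r\le\tau\}}|Y^{\sigma,x}_r-Y^{\sigma,x'}_r|^q\,dr
\le C|x-x'|^q\,\E[\tau-\sigma]+C\int_0^u\phi(r)\,dr.
\]
Gronwall's lemma gives $\phi(T)\le C|x-x'|^q\,\E[\tau-\sigma]$. The same computation with \eqref{growth} gives $\E\|D^{\sigma,0}_{\cdot\wedge\tau}\|^q\le C\,\E[\tau-\sigma]$.

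Now apply (F3). The case $\tau=T$ provides the continuous version, and for every $\tau$ we get
\[
\E[D^\sigma_{\cdot\wedge\tau}]_{R+1}^q\le C\,\E[\tau-\sigma].
\]
The first bound in \eqref{AL} follows because $A(\sigma,\tau)\le\|D^{\sigma,0}_{\cdot\wedge\tau}\|+R^{1/2}[D^\sigma_{\cdot\wedge\tau}]_{R+1}$. The second one is the case $\tau=T$, since $\E[T-\sigma]\le T\,\P(\sigma<T)$.
\end{proof}

\begin{lemma}\label{restart}
Let $\sigma,\tau$ be stopping times.
\begin{enumerate}
\item[(i)] If $\xi$ is $\F_\sigma$--measurable, then $Y^{\sigma,\xi}=Y^\sigma(\xi)$ is the solution from $(\sigma,\xi)$.
\item[(ii)] Almost surely on $\{\sigma\le\tau\}$, we have $Y^{\sigma,x}_t=Y_t^{\tau,Y^{\sigma,x}_\tau}$ for all $x$ and all $t\ge\tau$.
\item[(iii)] Almost surely on $\{\sigma\le\tau,\ A(\sigma,\tau)\le1\}$,
\begin{equation}\label{key}
\|Y^\sigma-Y^\tau\|_R\le A(\sigma,\tau)+L(\tau)A(\sigma,\tau)^{1/2}.
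\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\xi$ takes countably many values, use the locality of stochastic integrals on the events $\{\xi=x\}\in\F_\sigma$. In general, take countably valued $\F_\sigma$--measurable $\xi_n\to\xi$. Then $\|Y^{\sigma,\xi_n}-Y^{\sigma,\xi}\|\to0$ for every $\omega$, and \eqref{lip} and (F1) allow us to pass to the limit in each term of \eqref{sde}.

(ii) For rational $x$ this follows from (i) and local uniqueness. Both sides are continuous in $x$.

(iii) Let $x\in B_R$ and $A=A(\sigma,\tau)$. For $t\le\tau$ we have $Y^{\tau,x}_t=x$ and $|Y^{\sigma,x}_t-x|\le A$. For $t\ge\tau$, the point $x'=Y^{\sigma,x}_\tau$ lies in $B_{R+1}$ and $|x'-x|\le A$. Thus, by (ii),
\[
|Y^{\sigma,x}_t-Y^{\tau,x}_t|=|Y^{\tau,x'}_t-Y^{\tau,x}_t|\le|x'-x|+L(\tau)|x'-x|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Regularity in the initial time $s$}

\begin{proposition}\label{Z}
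There is a field $Z^{s,x}_t$ satisfying Points 2--4 of Definition \ref{def} such that $Z^{\sigma(\omega)}(\omega)=Y^\sigma(\omega)$ a.s., for every stopping time $\sigma$.
\end{proposition}

\begin{proof}
Let $q=2d+1$.

\step{I}{Counting the restarts}
The process $A(\sigma,\cdot)$ is adapted, nondecreasing, and vanishes on $[0,\sigma]$. It is right--continuous, because $\{D^{\sigma,x}:x\in B_R\}$ is compact in $\Dz$. For $n\ge0$ we can thus define stopping times
\[
\tau^n_0=0,\qquad \tau^n_{k+1}=T\wedge\inf\{t\le T:\ A(\tau^n_k,t)>2^{-n}\},
\]
and we have
\begin{equation}\label{levels}
A(\tau^n_k,t)\le2^{-n}\ \text{ for }t<\tau^n_{k+1},\qquad A(\tau^n_k,\tau^n_{k+1})\ge2^{-n}\ \text{ on }\{\tau^n_{k+1}<T\}.
\end{equation}
By Markov's inequality and \eqref{AL}, $\P(\tau^n_{k+1}<T)\le C2^{nq}\,\E[\tau^n_{k+1}-\tau^n_k]$. Summing over $k$,
\[
\sum_{k\ge0}\P(\tau^n_k<T)\le C2^{nq}.
\]
In particular, a.s.\ $\tau^n_k=T$ for large $k$. Let $M_n=\sup_kL(\tau^n_k)$. The second bound in \eqref{AL}, with exponent $4q$, gives
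\[
\E M_n^{4q}\le C\sum_{k\ge0}\P(\tau^n_k<T)\le C2^{nq}.
\]
Hence $\E M_n\le C2^{n/4}$, and
\begin{equation}\label{summable}
\sum_n2^{-n/2}(M_n+M_{n+1})<\infty\quad\text{a.s.}
\end{equation}

\step{II}{Uniform convergence}
Define a c\`adl\`ag step function $S^n:[0,T]\to\Cz$ by
\[
S^n(s)=Y^{\tau^n_k}\ \text{ for }\tau^n_k\le s<\tau^n_{k+1},\qquad S^n(T)=Y^T.
\]
Discard a null set outside which \eqref{key} holds for all the countably many pairs of times $\tau^n_k$. Let $s\in[\tau^n_k,\tau^n_{k+1})\cap[\tau^{n+1}_{k'},\tau^{n+1}_{k'+1})$. Call $\sigma$ the earlier and $\tau$ the later of $\tau^n_k$ and $\tau^{n+1}_{k'}$. Since $\tau\le s$, \eqref{levels} gives $A(\sigma,\tau)\le2^{-n}$. Therefore, by \eqref{key},
\[
\sup_{s\le T}\|S^n(s)-S^{n+1}(s)\|_R\le2^{-n}+2^{-n/2}(M_n+M_{n+1}).
\]
By \eqref{summable}, the restrictions of $S^n(s)$ to $B_R$ a.s.\ converge, uniformly in $s$. The limit $S_R$ is a c\`adl\`ag map from $[0,T]$ to the Banach space $C(B_R;\Dz)$.

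Let now $\sigma$ be any stopping time. Applying \eqref{key} to the pair $(\tau^n_k,\sigma)$ on the event $\{\tau^n_k\le\sigma<\tau^n_{k+1}\}$, we find
\[
\|S^n(\sigma)-Y^\sigma\|_R\le2^{-n}+2^{-n/2}L(\sigma)\quad\text{a.s.},
\]
the left--hand side being $0$ on $\{\sigma=T\}$. Hence $S_R(\sigma)=Y^\sigma$ on $B_R$, a.s.

In particular, $S_R$ and $S_{R+1}$ a.s.\ agree on $B_R$ at $T$ and at all rational times, hence at all times. The maps $S_R$, $R\in\mathbb N$, thus define a c\`adl\`ag map $s\mapsto Z^s\in\Cz$ with $Z^\sigma=Y^\sigma$ a.s.\ for every $\sigma$. On the exceptional null set we put $Z^{s,x}_t=x$.

\step{III}{Flow property and stochastic continuity}
On one a.s.\ event and for all rational $s<u$, we have $Z^{s,x}_t=x$ for $t\le s$ and, by Lemma \ref{restart}(ii), $Z^{s,x}_t=Z_t^{u,Z^{s,x}_u}$ for $t\ge u$. Approximating $s$ and $u$ from the right and using \eqref{joint}, the first identity extends to all $t\le s$, and the second one to all $s<u<t$. The cases $u=s$ and $u=t$ of Point 3 follow from the first identity.

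Finally, for deterministic $s<u$, \eqref{AL} shows that $A(s,u)\to0$ in $L^q$ as $u-s\to0$, while $L(u)$ stays bounded in $L^q$. Point 4 then follows from \eqref{key}.
\end{proof}

\section{Construction of the regular flow for SDEs with large jumps}\label{large}

\begin{proof}[Proof of Theorem \ref{flow}]
Let $Z$ be the field of Proposition \ref{Z}. Fix $\omega$ in the a.s.\ event where $Z$ satisfies Points 2--3 and $p$ visits $U_1$ only at finitely many times $0<T_1<\dots<T_{\bar n}\le T$. Put $T_0=0$. Off this event, set $X^{s,x}_t=x$.

\step{I}{Definition and regularity}
Put $X^s=Z^s$ for $s\ge T_{\bar n}$. Then, for $i=\bar n,\dots,1$, define $\Gamma_i:\Dz\to\Dz$ by
\[
\Gamma_i(w)_t=\begin{cases}w_t,&t<T_i,\\[2pt]
X_t^{T_i,\;w_{T_i}+f(w_{T_i-},T_i,p_{T_i})},&t\ge T_i,\end{cases}
\]
and put
\begin{equation}\label{Gamma}
X^{s,x}=\Gamma_i(Z^{s,x}),\qquad T_{i-1}\le s<T_i.
\end{equation}
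By backward induction, $X^{T_i}\in\Cz$ and $\Gamma_i$ is continuous. Composition with $\Gamma_i$ is then a continuous map of $\Cz$ into itself, because $F_n\to F$ in $\Cz$ exactly when $F_n(x_n)\to F(x)$ for all $x_n\to x$. So Point 2 passes from $Z$ to $X$. For fixed $s>0$, a.s.\ $s$ is none of the $T_i$ and $Z^{s-}=Z^s$. Then $X^{s-}=X^s$, which gives Point 4.

\step{II}{Flow property}
It holds for $s\ge T_{\bar n}$, and we argue by backward induction on $i$. Let $T_{i-1}\le s<T_i$, $u\ge s$ and $x'=X^{s,x}_u$. If $u<T_i$, the paths $Z^{s,x}$ and $Z^{u,x'}$ agree on $[u,T]$, hence so do their images under $\Gamma_i$. If $u\ge T_i$, then $X^{s,x}$ agrees on $[T_i,T]$ with a path started at time $T_i$, to which the induction hypothesis applies.

\step{III}{The equation from $(\sigma,\xi)$}
Let $\sigma_0=\sigma$, and let $\sigma_{k+1}$ be the first $T_i>\sigma_k$, or $T$ if there is none. Put $\xi_k=X^{\sigma,\xi}_{\sigma_k}$. By construction,
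\begin{equation}\label{interlace}
X^{\sigma,\xi}_t=Z^{\sigma_k,\xi_k}_t+\int_{\sigma_k}^t\!\int_{U_1}f(Z^{\sigma_k,\xi_k}_{r-},r,z)\,N_p(dr,dz),\qquad\sigma_k\le t\le\sigma_{k+1},
\end{equation}
and the integral vanishes for $t<\sigma_{k+1}$. By induction on $k$, using Proposition \ref{Z} and Lemma \ref{restart}(i), $\xi_k$ is $\F_{\sigma_k}$--measurable and $Z^{\sigma_k,\xi_k}$ solves the equation with $f\equiv0$ from $(\sigma_k,\xi_k)$. On $(\sigma_k,\sigma_{k+1}]$ we have $X^{\sigma,\xi}_{r-}=Z^{\sigma_k,\xi_k}_{r-}$. Adding these equations over $k$ shows that $X^{\sigma,\xi}$ solves \eqref{sde}.

\step{IV}{One null set for all $(s,x)$}
The solution together with its two stochastic integrals solves an equation in $\R^{3d}$ whose coefficients $(b,0,0)$, $(\alpha,\alpha,0)$, $(g,0,g)$, $(f,0,0)$ satisfy Hypothesis \ref{H1}. Steps I--III, applied to that equation with initial point $(x,0,0)$, give versions of the two integrals which satisfy Point 2. With these versions, \eqref{sde} holds on one a.s.\ event for all rational $s,x$ and all $t$. Every term passes to the limit along $s_n\downarrow s$, $x_n\to x$: the drift by \eqref{growth}--\eqref{lip}, and the last integral because it is a finite sum and $f$ is continuous in $x$. This proves Point 1.
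\end{proof}

\section{The control problem and the Dynamic Programming Principle}\label{secdpp}

\subsection{Controlled SDEs and stability of the gain}

Let $\mathbf C$ be a nonempty measurable space, and let $\PT$ be the set of $\mathbf C$--valued $\mathbb F$--predictable processes. A \emph{deterministic control} is a measurable map $c:[0,T]\to\mathbf C$.

\begin{hyp}\label{H2}
The $\sigma$--algebra $\mathcal U$ is countably generated. The coefficients $b,\alpha,g,f$ are deterministic, depend on a further variable $y\in\mathbf C$, and are jointly measurable. They satisfy Hypothesis \ref{H1} for each $y$, with constants independent of $y$. The function $h(t,x,y)$ is bounded, measurable, and continuous in $x$. The function $j$ is bounded and continuous.
\end{hyp}

This covers the setting of \cite{BP}. There $U$ is Polish, $\mathbf C\subset\R^l$ is closed and convex, the data are also continuous in $y$, and $\mathbb F$ is the augmented filtration of $(W,N_p)$. That filtration satisfies the usual hypotheses, since the noise has independent increments.

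For each $a\in\PT$, Theorem \ref{flow} gives a regular flow $X^{s,x,a}$ for \eqref{csde}. If $(s_n,x_n)\to(s,x)$, then $\|X^{s_n,x_n,a}-X^{s,x,a}\|\to0$ a.s., by Points 2 and 4. Hence $J(\cdot,\cdot,a)$ in \eqref{value} is continuous on $[0,T]\times\R^d$, and $v$ is bounded and lower semicontinuous.

We measure the distance between two controls through the coefficients they produce. Let $H$ be the separable Hilbert space $\R^d\times\R^{d\times m}\times L^2(U_0,\nu;\R^d)\times\R$, and put
\begin{gather*}
\Phi(r,y)=\big[x\mapsto\big(b(r,x,y),\,\alpha(r,x,y),\,g(x,r,\cdot,y),\,h(r,x,y)\big)\big]\in C(\R^d;H),\\
\varphi(r,z,y)=f(\cdot,r,z,y)\in C(\R^d;\R^d).
\end{gather*}
On both spaces let $\mathsf d$ be a bounded metric for locally uniform convergence. The spaces are separable and their Borel $\sigma$--algebras are generated by the evaluations. So $\Phi$ and $\varphi$ are measurable; for the component $g$, apply Fubini's theorem to its scalar products in $L^2(\nu)$. Define the bounded pseudometrics
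\begin{gather*}
\delta_r(y,y')=\mathsf d\big(\Phi(r,y),\Phi(r,y')\big)+\int_{U_1}\mathsf d\big(\varphi(r,z,y),\varphi(r,z,y')\big)\,\nu(dz),\\
\Delta(a,a')=\E\int_0^T\delta_r(a_r,a'_r)\,dr.
\end{gather*}

\begin{lemma}\label{stability}
If $\Delta(a^n,a)\to0$, then $J(s,x,a^n)\to J(s,x,a)$.
\end{lemma}

\begin{proof}
Arguing along subsequences, we may assume $\sum_n\Delta(a^n,a)<\infty$. Since $dr\,\nu(dz)$ compensates $N_p$, it follows that
\begin{equation}\label{coeff}
\begin{aligned}
\Phi(r,a^n_r)&\to\Phi(r,a_r)&&\text{for $dr\otimes\P$--a.e.\ }(r,\omega),\\
\varphi(T_i,p_{T_i},a^n_{T_i})&\to\varphi(T_i,p_{T_i},a_{T_i})&&\text{for all $i$, a.s.}
\end{aligned}
\end{equation}
Write $X^n=X^{s,x,a^n}$ and $X=X^{s,x,a}$, and let $\sigma_k$ be as in \eqref{interlace}, with $\sigma_0=s$. We show by induction on $k$ that $\sup_{t\le\sigma_k}|X^n_t-X_t|\to0$ in probability. This is trivial for $k=0$.

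Assume it for $k$, and put $\xi_n=X^n_{\sigma_k}$, $\xi=X_{\sigma_k}$. Let $Y^n$ and $Y$ solve the equation with $f\equiv0$ from $(\sigma_k,\xi_n)$ and $(\sigma_k,\xi)$, with controls $a^n$ and $a$. The events $\Lambda=\{|\xi|\le R\}$ and $\Lambda_n=\Lambda\cap\{|\xi_n-\xi|\le1\}$ belong to $\F_{\sigma_k}$. By (F1) with $q=2$, \eqref{lip} and Gronwall's lemma,
\[
\E\big[1_{\Lambda_n}\|Y^n-Y\|^2\big]\le C\,\E\big[1\wedge|\xi_n-\xi|^2\big]
+C\,\E\Big[1_\Lambda\int_0^T\big|\Phi(r,a^n_r)(Y_r)-\Phi(r,a_r)(Y_r)\big|_H^2\,dr\Big].
\]
The last integrand tends to $0$ a.e.\ by \eqref{coeff}. It is dominated by $C(1+\|Y\|^2)$, which is integrable on $\Lambda$. Letting $n\to\infty$ and then $R\to\infty$, we get $\|Y^n-Y\|\to0$ in probability. On $[\sigma_k,\sigma_{k+1}]$, the processes $X^n,X$ differ from $Y^n,Y$ only by the possible large jump at $\sigma_{k+1}$. These jumps converge in probability by the second line of \eqref{coeff}, which completes the induction.

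Since $\P(\sigma_k<T)\to0$, we conclude that $\|X^n-X\|\to0$ in probability. By \eqref{coeff}, $h(r,X^n_r,a^n_r)\to h(r,X_r,a_r)$ in $dr\otimes\P$--measure, and bounded convergence ends the proof.
\end{proof}

\begin{rem}
Continuity of $g$ in $y$ for each $z$ does not imply continuity in $L^2(\nu)$. For example, take Lebesgue measure on $U_0=(0,\infty)$, $\mathbf C=[0,1]$ and $g=\sqrt y\,\chi(yz)$, with $\chi\not\equiv0$ continuous and compactly supported in $(0,\infty)$. Working with $\Delta$ makes the distinction irrelevant.
\end{rem}

\subsection{Approximation by switching controls in $\mathcal A_n$}

Measurable maps from a countably generated finite measure space into a separable metric space form a separable space for convergence in measure. Applying this to the maps $r\mapsto\Phi(r,c_r)$ and $(r,z)\mapsto\varphi(r,z,c_r)$, we see that the set of deterministic controls is separable for $\Delta$. We fix a dense sequence $(c^k)_{k\ge1}$ in it.

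For $n\ge1$, write $t_i=iT2^{-n}$. Let $\mathcal A_n$ be the set of controls $a\in\PT$ such that
\[
a_r=c^{\kappa_i}_r\quad\text{for }t_i<r\le t_{i+1},\quad i=0,\dots,2^n-1,
\]
where $\kappa_i$ is $\F_{t_i}$--measurable with values in $\{1,\dots,n\}$.

\begin{lemma}\label{density}
For every $a\in\PT$ there are $a^n\in\mathcal A_n$ with $\Delta(a^n,a)\to0$. Consequently,
\begin{equation}\label{approx}
\sup_{a\in\mathcal A_n}J(s,x,a)\longrightarrow v(s,x)\qquad\text{as }n\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The processes $e_k(r,\omega)=\delta_r(c^k_r,a_r(\omega))$ are predictable and uniformly bounded. For each $\omega$, the path $a(\omega)$ is itself a deterministic control, so
\begin{equation}\label{zero}
\int_0^T\inf_ke_k(r,\omega)\,dr\le\inf_k\int_0^Te_k(r,\omega)\,dr=0.
\end{equation}
On $(0,T]\times\Omega$ consider the probability $\rho=T^{-1}dr\otimes\P$, and the $\sigma$--algebra $\mathcal G_n$ generated by the sets $(t_i,t_{i+1}]\times\Lambda$ with $\Lambda\in\F_{t_i}$. The $\mathcal G_n$ increase and generate the predictable $\sigma$--algebra. Let $\kappa$ be the least $k\le n$ which minimizes $\E_\rho[e_k\,|\,\mathcal G_n]$. As $\kappa$ is $\mathcal G_n$--measurable, the control $a^n=c^\kappa$, with $a^n_0=c^1_0$, belongs to $\mathcal A_n$. By martingale convergence, for every $K$,
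\[
\limsup_n\,T^{-1}\Delta(a^n,a)=\limsup_n\,\E_\rho\Big[\min_{k\le n}\E_\rho[e_k\,|\,\mathcal G_n]\Big]\le\E_\rho\Big[\min_{k\le K}e_k\Big].
\]
The right--hand side tends to $0$ as $K\to\infty$, by \eqref{zero}. Now \eqref{approx} follows from Lemma \ref{stability}.
\end{proof}

\subsection{Statement of the DPP}

\begin{theorem}\label{dpp}
Assume Hypothesis \ref{H2}. Let $s\in[0,T)$ and $x\in\R^d$, and let $\mathcal T$ be any nonempty family of stopping times with values in $[s,T]$. Then
\begin{align*}
v(s,x)&=\sup_{a\in\PT}\inf_{\theta\in\mathcal T}\E\Big[\int_s^\theta h(r,X^{s,x,a}_r,a_r)\,dr+v(\theta,X^{s,x,a}_\theta)\Big]\\
&=\sup_{a\in\PT}\sup_{\theta\in\mathcal T}\E\Big[\int_s^\theta h(r,X^{s,x,a}_r,a_r)\,dr+v(\theta,X^{s,x,a}_\theta)\Big].
\end{align*}
\end{theorem}

Taking for $\mathcal T$ all stopping times with values in $(s,T)$ gives the DPP of \cite[Subsection 5.3]{BP}.

\section{Proof of the DPP}\label{secproof}

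\subsection{A Bellman recursion with finitely many dates and actions}

The Markov property is needed only for deterministic controls. Given such a control $c$, a time $t$ and a bounded continuous function $\psi$, put
\[
G(s,x)=\int_s^th(r,X^{s,x,c}_r,c_r)\,dr+\psi(X^{s,x,c}_t),\qquad Q^c_t\psi(s,x)=\E\,G(s,x),\qquad s\le t.
\]
Like $J(\cdot,\cdot,c)$, the function $Q^c_t\psi$ is bounded and continuous. For every stopping time $\sigma\le t$ and every $\F_\sigma$--measurable $\xi$,
\begin{equation}\label{markov}
\E[G(\sigma,\xi)\,|\,\F_\sigma]=Q^c_t\psi(\sigma,\xi).
\end{equation}
Indeed, let $\Lambda\in\F_\sigma$. Choose finitely valued stopping times $\sigma_n\downarrow\sigma$, $\sigma_n\le t$, and countably valued $\F_\sigma$--measurable $\xi_n\to\xi$. The event $\Lambda\cap\{\sigma_n=s,\,\xi_n=x\}$ belongs to $\F_s$, and $G(s,x)$ is independent of $\F_s$ by (F2). Hence $\E[1_\Lambda G(\sigma_n,\xi_n)]=\E[1_\Lambda Q^c_t\psi(\sigma_n,\xi_n)]$, and \eqref{joint} allows us to let $n\to\infty$.

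Fix $n$. Set $v_n(T,\cdot)=j$ and, for $i=2^n-1,\dots,0$ and $t_i\le s<t_{i+1}$,
\[
w_{n,k}(s,x)=Q^{c^k}_{t_{i+1}}\big[v_n(t_{i+1},\cdot)\big](s,x),\qquad v_n(s,x)=\max_{k\le n}w_{n,k}(s,x).
\]
By induction, these functions are continuous on each strip $[t_i,t_{i+1})\times\R^d$ and bounded by $T\sup|h|+\sup|j|$.

\begin{proposition}\label{bellman}
Fix $(s,x)$ and a stopping time $\theta\ge s$, and put
\[
J_n(a,\theta)=\E\Big[\int_s^\theta h(r,X^{s,x,a}_r,a_r)\,dr+v_n(\theta,X^{s,x,a}_\theta)\Big].
\]
\begin{enumerate}
\item[(i)] If $a\in\mathcal A_n$, then $J(s,x,a)\le J_n(a,\theta)$.
\item[(ii)] If $a\in\PT$, then $J_n(a,\theta)\le v(s,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta_i=\theta\vee t_i$, so that $\theta_0=\theta$ and $\theta_{2^n}=T$. Consider a control $a$ such that
\begin{equation}\label{switch}
a_r=c^{\kappa_i}_r\ \text{ for }\theta_i<r\le\theta_{i+1},\quad\text{with $\kappa_i\in\{1,\dots,n\}$ and $\F_{\theta_i}$--measurable.}
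\end{equation}
Put $X=X^{s,x,a}$ and $V_t=\int_s^th(r,X_r,a_r)\,dr+v_n(t,X_t)$. Then $\E V_T=J(s,x,a)$ and $\E V_\theta=J_n(a,\theta)$.

On $\{\theta\ge t_{i+1}\}$ we have $\theta_i=\theta_{i+1}$. On the event $\Lambda=\{\theta<t_{i+1},\,\kappa_i=k\}$, which belongs to $\F_{\theta_i\wedge t_{i+1}}$, we have $t_i\le\theta_i<t_{i+1}=\theta_{i+1}$. There, by local uniqueness and Theorem \ref{flow}, $X$ coincides on $[\theta_i,t_{i+1}]$ with the flow of $c^k$ evaluated at $(\theta_i,X_{\theta_i})$. So \eqref{markov}, with $\sigma=\theta_i\wedge t_{i+1}$, gives
\[
\E\big[1_\Lambda(V_{\theta_{i+1}}-V_{\theta_i})\big]=\E\big[1_\Lambda(w_{n,k}-v_n)(\theta_i,X_{\theta_i})\big].
\]
Summing over $k$ and $i$, we obtain
\begin{equation}\label{identity}
J(s,x,a)=J_n(a,\theta)-\sum_{i=0}^{2^n-1}\E\big[1_{\{\theta<t_{i+1}\}}(v_n-w_{n,\kappa_i})(\theta_i,X_{\theta_i})\big].
\end{equation}

(i) Every $a\in\mathcal A_n$ satisfies \eqref{switch}, because $(\theta_i,\theta_{i+1}]\subset(t_i,t_{i+1}]$ and $\F_{t_i}\subset\F_{\theta_i}$. The terms of the sum in \eqref{identity} are nonnegative.

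(ii) We build $\tilde a\in\PT$, equal to $a$ on $[0,\theta]$, one interval at a time. Once $\tilde a$ is defined on $[0,\theta_i]$, it determines the state $X_{\theta_i}$. Let $\kappa_i$ be the least $k$ such that $w_{n,k}(\theta_i,X_{\theta_i})=v_n(\theta_i,X_{\theta_i})$, with $\kappa_i=1$ if $\theta_i=T$. Put $\tilde a=c^{\kappa_i}$ on $(\theta_i,\theta_{i+1}]$. The resulting control is predictable and satisfies \eqref{switch}, and for it the sum in \eqref{identity} vanishes. Hence
\[
J_n(a,\theta)=J_n(\tilde a,\theta)=J(s,x,\tilde a)\le v(s,x).\qedhere
\]
\end{proof}

\subsection{Proof of the two inequalities (\ref{first}) and (\ref{second})}

\begin{proof}[Proof of Theorem \ref{dpp}]
Proposition \ref{bellman} with $\theta=s$ reads
\[
\sup_{a\in\mathcal A_n}J(s,x,a)\le v_n(s,x)\le v(s,x).
\]
Together with \eqref{approx}, this shows that $v_n\le v$ and $v_n\to v$ at every point of $[0,T]\times\R^d$.

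For $a\in\mathcal A_n$ and any $\theta\in\mathcal T$, Proposition \ref{bellman}(i) and $v_n\le v$ give
\[
J(s,x,a)\le\E\Big[\int_s^\theta h(r,X^{s,x,a}_r,a_r)\,dr+v(\theta,X^{s,x,a}_\theta)\Big].
\]
Taking the infimum over $\theta$, then the supremum over $a$ and $n$, we obtain \eqref{first} from \eqref{approx}.

For $a\in\PT$ and $\theta\in\mathcal T$, let $n\to\infty$ in Proposition \ref{bellman}(ii). By bounded convergence we obtain \eqref{second}. The right--hand side of \eqref{first} does not exceed that of \eqref{second}, so both are equal to $v(s,x)$.
\end{proof}

\end{document}
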